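\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{examples}[example]{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\title{The Fueter--Sce theorem\\ for arbitrary slice decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Fueter--Sce theorem transforms slice regular functions into monogenic ones by a power of the Laplacian. It rests on the complex coordinate $x_0+i|\underline x|$. We study which other complex coordinates on a domain of $\R^n$ can take its place. When the fibres have flat normal bundle, the theorem holds if and only if their nonzero principal normals have even multiplicity, and these multiplicities give the exact power. This settles the question for all decompositions into the normal planes of a submanifold with flat normal bundle. In particular, there is a Fueter--Sce theorem for every Dupin hypersurface with even multiplicities. In $\R^4$ no hypothesis on the fibres is needed: Fueter's theorem holds exactly for the coordinates that are holomorphic for an orthogonal complex structure.
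\end{abstract}

Keywords: Fueter--Sce theorem, Slice regular functions, Polyharmonic functions, Dupin hypersurfaces, Orthogonal complex structures

Math.\ Subj.\ Class: 30G35, 31B30, 53C40, 53C43

\section{Introduction}

Fueter's Theorem \cite{Fueter} links the function theory of the plane with that of the quaternions. Write $x=x_0+\underline x\in\HH$ and $z=x_0+i|\underline x|$. If $F=F_1+iF_2$ is holomorphic, then the Laplacian of
\[
f(x)=F_1(z)+\frac{\underline x}{|\underline x|}\,F_2(z)
\]
is Fueter regular. Sce \cite{Sce} proved that, in every even dimension $n$, the function $\Delta^{n/2-1}f$ is monogenic. Qian \cite{Qian} treated odd $n$ by means of a nonlocal power of $\Delta$. Ghiloni and Perotti \cite{GP} made this construction the basis of the theory of slice regular functions, after showing that the quadratic cone of a real alternative algebra is a union of complex planes.

The theorem has many variants: with monogenic polynomial factors \cite{Sommen}, with two axes of symmetry \cite{QS}, for Dunkl operators \cite{FCK} and over alternative algebras \cite{HSX}. They start from a coordinate $z$ built from the radii of orthogonal subspaces, and use its symmetry to compute the powers of $\Delta$. This leaves a basic question open. Which decompositions of space into complex planes, or more generally which complex coordinates $z$, admit a Fueter--Sce theorem?

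We show that symmetry plays no role. What matters is the \emph{parity of the multiplicities of the curvatures} of the fibres of $z$. The classical fibres are spheres of dimension $n-2$, and Sce's hypothesis on $n$ is the simplest case of this condition.

The paper is organized as follows. In Section~\ref{sec:maps}, we call $z$ a \emph{Fueter map of order $k$} if it pulls holomorphic functions back to solutions of $\Delta^ku=0$. This is equivalent to a Fueter--Sce theorem for slice regular functions on the quadratic cone of a Clifford algebra (Proposition~\ref{pro:monogenic}). Fueter maps of order one are the complex valued harmonic morphisms \cite{BW}. Those of order two were studied by Ghandour and Ou \cite{GO}, who call them generalized harmonic morphisms.

In Section~\ref{sec:shape}, we obtain a necessary condition: $\nabla z$ is isotropic, and $\det(I+t\nabla^2z)$ is the square of a polynomial in $t$ of degree less than $k$.

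Section~\ref{sec:main} contains the main result (Theorem~\ref{thm:main}). This pointwise condition of second order is also \emph{sufficient}, provided that the shape operator of $z$ is diagonalizable. For the proof, we continue the obstruction along complex isotropic lines, bound its poles at the focal points and apply Liouville's theorem. Arguments that play poles against decay are familiar from the theory of Baker--Akhiezer functions (see Chalykh, Feigin and Veselov \cite{CFV}). There the singularities lie on fixed hyperplanes, while here they lie on curved focal sets.

In Section~\ref{sec:slices}, we determine the decompositions into normal planes for which the Fueter--Sce theorem holds (Corollary~\ref{cor:slices}). They include those given by Dupin hypersurfaces with even multiplicities, which can have any number of principal curvatures. They also include three decompositions of spaces of Hermitian matrices, over $\C$, $\HH$ and $\Oc$.

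In Section~\ref{sec:four}, we find all Fueter maps in dimension four (Theorem~\ref{thm:four}). This extends, in the flat case, a theorem of Wood \cite{Wood} on harmonic morphisms. For $n\ge5$ we do not classify the Fueter maps whose shape operator is not diagonalizable. Example~\ref{ex:jordan} shows that Theorem~\ref{thm:main} fails for them as stated.

\section{Fueter maps}\label{sec:maps}

Throughout the paper, $U$ is a connected open subset of $\R^n$, $n\ge2$, and $z=\alpha+i\beta:U\to\C$ is a real analytic function whose gradient never vanishes. We denote by $x\cdot y=\sum x_ay_a$ the \emph{complex bilinear} product of $\C^n$. Orthogonality always refers to this product, and $x$ is \emph{isotropic} if $x\cdot x=0$. We use the same symbols for real analytic functions and for their local holomorphic extensions to $\C^n$.

\begin{definition}
Let $k\ge1$. We call $z$ a \emph{Fueter map of order $k$} if $\Delta^k(\psi\circ z)=0$ for every holomorphic function $\psi$ on an open subset of $\C$. We call $z$ \emph{semiconformal} if $\nabla z\cdot\nabla z=0$, that is, if $\nabla\alpha$ and $\nabla\beta$ are orthogonal and have the same length.
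\end{definition}

The analyticity of $z$ is no restriction, since a Fueter map solves $\Delta^kz=0$. By the chain rule,
\begin{equation}\label{eq:chain}
\Delta^k(\psi\circ z)=\sum_{j=1}^{2k}c_j\,\psi^{(j)}(z),\qquad c_{2k}=(\nabla z\cdot\nabla z)^k,
\end{equation}
where the analytic functions $c_j$ do not depend on $\psi$. Thus $z$ is a Fueter map of order $k$ if and only if all the $c_j$ vanish, and it is enough to check this on a non--empty open subset of $U$. In particular, \emph{every Fueter map is semiconformal}.

We now relate this notion to slice regularity. Let $A=\R_n$ be the Clifford algebra with generators $e_1,\ldots,e_n$, $e_a^2=-1$, and identify $\R^n$ with its space of $1$--vectors. The Dirac operator $\partial=\sum e_a\,\partial/\partial x_a$ satisfies $\partial^2=-\Delta$, and a function $u$ is \emph{monogenic} if $\partial u=0$.

Following \cite{GP}, let $\Sph_A$ be the set of $J\in A$ with $J^2=-1$ whose Clifford conjugate is $-J$. Let $F=F_1+iF_2:D\to A\otimes_\R\C$ be holomorphic on an open set $D\subseteq\C$, with $F(\bar\zeta)=F_1(\zeta)-iF_2(\zeta)$ whenever $\zeta,\bar\zeta\in D$. This \emph{stem function} induces the \emph{slice regular function}
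\[
f(a+bJ)=F_1(a+ib)+JF_2(a+ib)\qquad(a+ib\in D,\ J\in\Sph_A).
\]
If $z$ is semiconformal, the bivector $J_z=\nabla\alpha\,\nabla\beta/|\nabla\alpha|^2$ belongs to $\Sph_A$. Hence $\alpha+\beta J_z$ maps $U$ into the quadratic cone of $A$.

\begin{definition}
The \emph{transplant} of $f$ by a semiconformal map $z$ is the function
\[
f_z:=\nabla\alpha\;f(\alpha+\beta J_z)=\nabla\alpha\,F_1(z)-\nabla\beta\,F_2(z),
\]
defined on $z^{-1}(D)$.
\end{definition}

\begin{proposition}\label{pro:monogenic}
A semiconformal map $z$ is a Fueter map of order $k$ if and only if $\Delta^{k-1}f_z$ is monogenic for every slice regular function $f$.
\end{proposition}

\begin{proof}
Let $G=G_1+iG_2$ be a local holomorphic primitive of $F$. Then $\partial G_1/\partial a=F_1$ and $\partial G_1/\partial b=-F_2$. Hence $f_z=\partial(G_1\circ z)$ and
\[
\partial\Delta^{k-1}f_z=-\Delta^k(G_1\circ z).
\]
The real components of $G_1$ are real parts of holomorphic functions, which proves one implication. Conversely, let $\psi$ be holomorphic on a disc that does not meet $\R$. Then $\psi'$ and $i\psi'$ are stem functions, so $\Delta^k$ annihilates the real and imaginary parts of $\psi\circ z$. Therefore the $c_j$ vanish on the non--empty open set $\{\beta\ne0\}$.
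\end{proof}

\begin{example}\label{ex:classical}
Let $x'=x_2e_2+\cdots+x_ne_n$ and $z=x_1+i|x'|$. The elements $v_a=e_1e_a$, $a\ge2$, generate a copy of $\R_{n-1}$, and $\alpha+\beta J_z$ is the paravector $x_1+\sum x_av_a$. Moreover $f_z=e_1f$ and $\partial f_z=-(\partial/\partial x_1+\sum v_a\,\partial/\partial x_a)f$. So the Fueter--Sce theorem says that, for even $n$, this $z$ is a Fueter map of order $n/2$.
\end{example}

\section{The shape operator}\label{sec:shape}

Let $z$ be semiconformal and let $H=\nabla^2z$ be its Hessian matrix. Differentiating $\nabla z\cdot\nabla z=0$ gives $H\nabla z=0$. Since $H$ is symmetric, its image lies in $(\nabla z)^\perp$.

\begin{definition}
The \emph{shape operator} $S$ of $z$ is the endomorphism induced by $H$ on $(\nabla z)^\perp/\C\nabla z$. We say that $z$ is \emph{of diagonal type} if $S$ is diagonalizable at every point of some non--empty open subset of $U$.
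\end{definition}

The product of $\C^n$ induces a nondegenerate product on this quotient, for which $S$ is symmetric. Moreover $\det(I+tH)=\det(I+tS)$.

\begin{remark}\label{rem:flat}
At a real point, the quotient is the complexified tangent space of the fibre of $z$. There $S=-|\nabla\alpha|(W_1+iW_2)$, where $W_1,W_2$ are the Weingarten operators of the fibre in the unit directions of $\nabla\alpha,\nabla\beta$. By the Ricci equation, the fibre has \emph{flat normal bundle} exactly when $W_1$ and $W_2$ commute. In this case its tangent space is the orthogonal sum of their common eigenspaces. On each of them the second fundamental form is $(X\cdot X')\,\eta$ for a normal vector $\eta$. This vector is called a \emph{principal normal}, and the dimension of the eigenspace is its \emph{multiplicity}. Then $S$ is diagonalizable, and its distinct eigenvalues are the numbers $-\eta\cdot\nabla z$.
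\end{remark}

\begin{proposition}\label{pro:necessary}
Let $z$ be semiconformal. In formula \eqref{eq:chain} we have $c_j=0$ for $j>k$. Moreover, $c_k$ vanishes identically if and only if, at every point, $\det(I+tS)$ is the square of a polynomial in $t$ of degree less than $k$. In particular, this condition holds for every Fueter map of order $k$.
\end{proposition}

\begin{proof}
Set $Lu:=2\nabla z\cdot\nabla u+(\Delta z)u$. Then
\[
\Delta\big(u\,\psi(z)\big)=(Lu)\,\psi'(z)+(\Delta u)\,\psi(z).
\]
By induction, $c_j=0$ for $j>k$ and $c_k=L^k1$.

Extend $z$ holomorphically. Since $H\nabla z=0$, the integral curves of $\nabla z$ are the lines $x_t=x+t\nabla z(x)$, and $\nabla z(x_t)=\nabla z(x)$ for small $t\in\C$. Differentiating in $x$, we get $H(x_t)(I+tH(x))=H(x)$. Set $a(t):=\det(I+tH(x))^{1/2}$, with $a(0)=1$. Taking traces gives $\Delta z(x_t)=2a'(t)/a(t)$. Along the line we therefore have $Lu=2(au)'/a$, and
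\[
c_k(x_t)=2^k\,a^{(k)}(t)/a(t).
\]
If $c_k$ vanishes on $U$, so does its holomorphic extension, and $a$ is a polynomial of degree less than $k$. The converse follows by setting $t=0$.
\end{proof}

\section{The Fueter--Sce theorem for maps of diagonal type}\label{sec:main}

Proposition~\ref{pro:necessary} concerns only the first of the $k$ equations $c_k=\cdots=c_1=0$. The last one, $\Delta^kz=0$, has order $2k$. We will see that the first implies all the others.

\begin{theorem}\label{thm:main}
Let $z$ be a semiconformal map of diagonal type, for instance one whose fibres have flat normal bundle. The following statements are equivalent:
\begin{itemize}
\item[$(1)$] $\Delta^{k-1}f_z$ is monogenic for every slice regular function $f$.
\item[$(2)$] $z$ is a Fueter map of order $k$.
\item[$(3)$] At every point, the nonzero eigenvalues of $S$ have even algebraic multiplicities, and the sum of these multiplicities is less than $2k$.
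\end{itemize}
\end{theorem}

The proof needs two preliminary results. The first concerns a quadric of even rank, and it is the source of the parity condition.

\begin{lemma}\label{lem:quadric}
Let $p\ge2$ be an integer and $Q=\nu_1^2+\cdots+\nu_{2p}^2$. Let $R$ be a linear differential operator with holomorphic coefficients near $0\in\C^{2p}$, such that $R1=0$. Assume that $G:=Q^jR\log Q$ is holomorphic at $0$ for an integer $j\ge1$. Then, for every isotropic $\nu\in\C^{2p}$,
\[
G(s\nu)=O(|s|^{j-p+1})\qquad\text{as }s\to0.
\]
\end{lemma}

\begin{proof}
Let $\mathcal H_l$ be the space of harmonic homogeneous polynomials of degree $l$. The classical decomposition of polynomials into harmonic ones gives the direct sum
\[
\C[\nu][Q^{-1}]=\bigoplus_{l\ge0,\ r\in\mathbb Z}\mathcal H_l\,Q^{-r}.
\]
Let $\mathcal M$ be the sum of the terms with $r\le l+p-1$. For $h\in\mathcal H_l$ we have
\[
\nu_ah=h^++\frac{Q\,\partial_ah}{2(l+p-1)}\qquad\text{with }h^+\in\mathcal H_{l+1},
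\]
as one checks by applying the Laplacian. Consequently
\begin{align*}
\nu_a\,hQ^{-r}&=h^+Q^{-r}+\frac{\partial_ah}{2(l+p-1)}\,Q^{-(r-1)},\\
\partial_a(hQ^{-r})&=-2r\,h^+Q^{-(r+1)}+\Big(1-\frac r{l+p-1}\Big)(\partial_ah)\,Q^{-r}.
\end{align*}
The last term could leave $\mathcal M$ only for $r=l+p-1$, and then its coefficient is zero. Thus $\mathcal M$ is stable under multiplication by $\nu_a$ and under $\partial_a$. It contains $\partial_a\log Q=2\nu_aQ^{-1}$, hence every $\nu^\delta\partial^\gamma\log Q$ with $|\gamma|\ge1$.

Expand $G$ and the coefficients of $R$ in homogeneous polynomials, and compare degrees. If $G_l$ is the term of degree $l$ of $G$, we find $G_lQ^{-j}\in\mathcal M$. For $l<j-p+1$, the component of $G_l$ in $\mathcal H_l$ is therefore zero. Then $Q$ divides $G_l$, and $G_l(\nu)=0$ for isotropic $\nu$.
\end{proof}

\subsection{Poles along a level set}

Let $N$ be a smooth complex hypersurface with defining function $\varrho$. The function $\Delta^k\log\varrho$ is meromorphic. If we multiply $\varrho$ by a unit, it changes by a holomorphic function. Its polar part therefore depends only on $N$. This allows us to study one level set of $z$ at a time, and to choose the defining function freely.

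\begin{proposition}\label{pro:poles}
Let $z$ be holomorphic on an open subset of $\C^n$, with $\nabla z$ isotropic and nowhere zero. Assume that $S$ is everywhere diagonalizable, and that its distinct nonzero eigenvalues are holomorphic functions $\kappa_1,\ldots,\kappa_g$ with constant even multiplicities $m_1,\ldots,m_g$. Let $2d=m_1+\cdots+m_g$ and $k>d$. Then $\Delta^k\log(z-c)$ has no pole along $\{z=c\}$, for any $c\in\C$.
\end{proposition}

\begin{proof}
Let $N$ be a small connected piece of $\{z=c\}$. Choose $b\in\C^n$ with $b\cdot\nabla z\ne0$ on $N$, and set
\[
\xi:=\frac{\nabla z}{b\cdot\nabla z},\qquad V:=\{b,\xi\}^\perp.
\]
Then $TN=\xi^\perp=V\oplus\C\xi$. The differential $d\xi$ annihilates $\xi$ and maps $V$ into $V$, where it coincides with $S/(b\cdot\nabla z)$. We rescale $S$ and the $\kappa_i$ accordingly, so that $S=d\xi|_V$. Since $S$ is symmetric and diagonalizable, its eigenspaces are mutually orthogonal and nondegenerate. If $d=0$, then $\xi$ is constant, $N$ lies in a hyperplane $\xi\cdot x=h$, and $\log(\xi\cdot x-h)$ is harmonic. So we assume $d\ge1$.

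\medskip\noindent\emph{Step 1. Continuation of $N$ along lines.}
The map $\xi$ has constant rank $2d$ on $N$. After shrinking $N$, we can write $\xi=\xi(\theta(x))$. Here $\theta$ is a submersion with connected fibres onto a ball $\Theta\subset\C^{2d}$, and the vectors $\xi_a:=\partial\xi/\partial\theta_a$ form a basis of the image of $S$. In particular, the matrix $\Gamma=(\xi_a\cdot\xi_b)$ is invertible.

The function $h:=\xi\cdot x$ on $N$ satisfies $dh=d\xi\cdot x$. Hence $h=h(\theta)$ and $\partial h/\partial\theta_a=\xi_a\cdot x$. On $\C^n\times\Theta$ define
\[
\Phi(x,\theta):=\xi(\theta)\cdot x-h(\theta),\qquad B:=\partial_\theta^2\Phi,\qquad
\Lambda:=\{\Phi=0,\ \partial_\theta\Phi=0\}.
\]
For fixed $\theta$, the set $\Lambda$ is cut out by $2d+1$ independent affine equations. So $\Lambda$ is a connected manifold of dimension $n-1$, and $x\mapsto(x,\theta(x))$ identifies $N$ with an open subset of it. Since $\xi\cdot\xi=\xi_a\cdot\xi=0$, the manifold $\Lambda$ is invariant under the flow $(x,\theta)\mapsto(x+t\xi(\theta),\theta)$, $t\in\C$. Along this flow $B$ becomes $B-t\Gamma$.

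Let $x\in N$, let $X\in V$ be an eigenvector for $\kappa_i$, and set $v=d\theta(X)$. Then $\kappa_iX=\sum v_a\xi_a$. Differentiating $\partial_\theta\Phi=0$ along $X$ gives $Bv=-\kappa_i^{-1}\Gamma v$. These vectors $v$ span $\C^{2d}$. Therefore $B-t\Gamma$ is singular exactly for $t=-1/\kappa_i(x)$, $i=1,\ldots,g$. We call the corresponding points $x+t\xi$ the \emph{focal points} of the line.

The set $\Lambda^\circ:=\Lambda\cap\{\det B\ne0\}$ is connected and contains $N$. Near each of its points, the equation $\partial_\theta\Phi=0$ defines $\theta$ as a function of $x\in\C^n$. We set
\[
\varrho(x):=\Phi(x,\theta(x)),\qquad\text{so that}\quad\nabla\varrho=\xi(\theta(x)).
\]
This is a defining function for the local projection of $\Lambda^\circ$ to $\C^n$, and in particular for $N$. Its gradient is isotropic. By the first statement of Proposition~\ref{pro:necessary}, whose proof applies to holomorphic functions, $\Delta^k\log\varrho$ has a pole of order at most $k$ along $\Lambda^\circ$.

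Suppose that there is a pole, and let $j$ be its order, $1\le j\le k$. The restriction of $\varrho^j\Delta^k\log\varrho$ to $\Lambda^\circ$ is holomorphic and not identically zero. It is thus nonzero at some point $x_0\in N$. Put $\theta_0=\theta(x_0)$ and $\xi_0=\xi(\theta_0)$, and let $u(t)$ be the value of this restriction at $(x_0+t\xi_0,\theta_0)$. The function $u$ is holomorphic on $\C$ minus the points $t_i=-1/\kappa_i(x_0)$, and $u(0)\ne0$.

\medskip\noindent\emph{Step 2. Behaviour at infinity.}
Consider $\xi(\theta)\cdot x-\varepsilon h(\theta)$ as a function of $\theta$. For $(x,\varepsilon)=(\xi_0,0)$ it has the critical point $\theta_0$, with invertible Hessian $-\Gamma$. Its critical value $\varrho_\varepsilon(x)$ is therefore holomorphic in $(x,\varepsilon)$ near $(\xi_0,0)$, with nonzero gradient in $x$. For $\varepsilon\ne0$ we have $\varrho(x)=\varepsilon^{-1}\varrho_\varepsilon(\varepsilon x)$.

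It follows that $P(x,\varepsilon):=\varrho_\varepsilon^j\,\Delta^k\log\varrho_\varepsilon$ is holomorphic outside the set $\{\varepsilon=\varrho_\varepsilon=0\}$. This set has codimension two, so $P$ is holomorphic at $(\xi_0,0)$. Taking $\varepsilon=1/t$, we obtain
\begin{equation}\label{eq:infinity}
u(t)=t^{j-2k}\,P(\xi_0+x_0/t,\,1/t)=O(|t|^{-k})\qquad\text{as }t\to\infty.
\end{equation}

\medskip\noindent\emph{Step 3. The focal sets.}
Fix $i$ and write $\kappa=\kappa_i$, $m=m_i$. Let $E$ be the eigenspace of $\kappa$, and let $E'$ be the sum of the other eigenspaces of $S$, including its kernel. Define $\phi:N\to\C^n$ by $\phi(x):=x-\xi/\kappa$. A line has finitely many focal points, so $\phi$ is constant along the lines, that is, $d\phi(\xi)=0$. For $X\in V$,
\[
d\phi(X)=X-\kappa^{-1}SX+\kappa^{-2}(X\kappa)\,\xi\ \in\ E'\oplus\C\xi.
\]
Since $m\ge2$, we can take two independent local sections $X,X'$ of $E$. Then
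\[
d\phi([X,X'])=X\big(d\phi(X')\big)-X'\big(d\phi(X)\big)\equiv\kappa^{-1}\big((X'\kappa)X-(X\kappa)X'\big)\pmod{\C\xi}.
\]
The left side lies in $E'\oplus\C\xi$, whence $X\kappa=0$. Thus $\ker d\phi=E\oplus\C\xi$, and the image of $d\phi$ is a graph over $E'$ in $E'\oplus\C\xi$. In particular, this image is nondegenerate and orthogonal to $\xi$.

By the constant rank theorem, $\phi$ maps a neighbourhood of $x_0$ onto a submanifold $\Sigma$ through $y_0:=\phi(x_0)$. Its normal spaces are nondegenerate and have dimension $m+2=:2p$. Choose a holomorphic orthonormal normal frame $\nn_1,\ldots,\nn_{2p}$. The formula $x=y+\sum\nu_a\nn_a(y)$, $y\in\Sigma$, defines coordinates $(y,\nu)$ on a neighbourhood of $y_0$, which we take to be a product of balls. The function
\[
Q:=\sum\nu_a^2=(x-y)\cdot(x-y)
\]
has gradient $2(x-y)$.

For $x\in N$ near $x_0$ and $t$ near $t_i$, the point $x+t\xi$ equals $\phi(x)$ plus the small isotropic normal vector $(t+1/\kappa)\xi$. Hence $Q$ vanishes at all these points. Let $s=t-t_i$ be small and nonzero. At $x_0+t\xi_0$ we have $\nabla Q=2s\xi_0=2s\nabla\varrho$. So, near this point, $Q/\varrho$ is a unit, and its value at the point is $2s$.

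\medskip\noindent\emph{Step 4. Behaviour at the focal points.}
By Step 3, $\Delta^k\log Q$ has a pole of order $j$ along an open piece of the cone $\{Q=0\}$. Since $2p\ge4$, the smooth part of the cone is connected, and its singular part has codimension at least two. Therefore $G:=Q^j\Delta^k\log Q$ is holomorphic near $y_0$, and
\[
u(t_i+s)=(2s)^{-j}\,G(y_0+s\xi_0).
\]
In the coordinates $(y,\nu)$, the operator $\Delta^k$ has holomorphic coefficients and annihilates constants. The terms containing a derivative in $y$ annihilate $\log Q$. We discard them, set $y=y_0$ and apply Lemma~\ref{lem:quadric}. This gives
\begin{equation}\label{eq:focal}
u(t_i+s)=O(|s|^{1-p})=O(|s|^{-m_i/2})\qquad\text{as }s\to0.
\end{equation}

By \eqref{eq:focal}, the function $u(t)\prod_i(t-t_i)^{m_i/2}$ is entire. By \eqref{eq:infinity}, it is $O(|t|^{d-k})$ at infinity. Since $k>d$, it vanishes identically. This contradicts $u(0)\ne0$.
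\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements (1) and (2) are equivalent by Proposition~\ref{pro:monogenic}, and (2) implies (3) by Proposition~\ref{pro:necessary}.

Assume (3), and take an open set on which $S$ is diagonalizable. Near a point of this set where the number of distinct eigenvalues is maximal, the eigenvalues are analytic functions with constant multiplicities. After passing to a smaller open set, each of them is identically zero or nowhere zero. The factorizations of the characteristic and minimal polynomials of $S$ are analytic identities, so they persist on a complex neighbourhood. There Proposition~\ref{pro:poles} applies.

Suppose that some coefficient in \eqref{eq:chain} is not identically zero, and let $c_j$ be the one of largest index. Choose a point $x$ of the neighbourhood with $c_j(x)\ne0$, and put $c=z(x)$. Formula \eqref{eq:chain}, with $\psi(\zeta)=\log(\zeta-c)$, shows that $\Delta^k\log(z-c)$ has a pole of order $j$ at $x$. This is a contradiction, and (2) follows.
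\end{proof}

\begin{example}\label{ex:jordan}
The hypothesis of diagonal type cannot be omitted. Identify $\R^{12}$ with the complex $2\times3$ matrices $X$, and treat $Y=X^*$ as an independent variable, so that $\Delta=4\sum\partial^2/\partial X_{ab}\partial Y_{ba}$. For $q=\det(XY)$ and $T=\tr(XY)$ one computes
\[
\Delta q=8T,\qquad \nabla q\cdot\nabla q=4qT,\qquad\Delta T=24,\qquad\nabla T\cdot\nabla q=8q.
\]
Hence $\Delta\log q=4T/q$, $\Delta^2\log q=32/q$ and $\Delta^3\log q=0$.

The polynomial $q$ is affine in $X_{11}$. So the complex level sets of $z:=q/(\partial q/\partial X_{11})$ are translates of $\{q=0\}$, and $z$ is semiconformal. Along each of them, $\Delta^2\log(z-c)$ has a simple pole and $\Delta^3\log(z-c)$ has none. For $k=2$, this means $c_2=0$ and $c_1\ne0$. By Proposition~\ref{pro:necessary}, statement (3) holds with $k=2$. However, $z$ is a Fueter map of order $3$ and not of order $2$.
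\end{example}

We do not know whether, without the hypothesis of diagonal type, even multiplicities always give a Fueter map of \emph{some} order.

\section{Slice decompositions}\label{sec:slices}

Let $M\subset\R^n$ be a connected real analytic submanifold of codimension two with flat normal bundle. After shrinking $M$, choose a parallel orthonormal normal frame $\nn_1,\nn_2$. Every point of a suitable connected neighbourhood of $M$ can be written uniquely as
\[
x=y+\alpha\,\nn_1(y)+\beta\,\nn_2(y),\qquad y\in M.
\]
This neighbourhood is thus a union of open pieces of the normal planes of $M$, and $z=\alpha+i\beta$ identifies each of these planes with $\C$.

\begin{definition}
We call this family of planes the \emph{slice decomposition} defined by $M$, and $z$ its \emph{slice coordinate}.
\end{definition}

Since the frame is parallel, $\nabla z=\nn_1+i\nn_2$. So $z$ is semiconformal, $J_z=\nn_1\nn_2$ is constant on each slice, and $f_z=\nn_1\,f(\alpha+\beta\,\nn_1\nn_2)$.

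\begin{corollary}\label{cor:slices}
The slice coordinate of $M$ is a Fueter map of some order if and only if every nonzero principal normal of $M$ has even multiplicity. In this case, let $2d$ be the largest value on $M$ of the sum of these multiplicities. Then $\Delta^df_z$ is monogenic for every slice regular function $f$, and $d$ is the smallest exponent with this property.
\end{corollary}

\begin{proof}
Let $\eta$ be a principal normal of $M$ at $y$. On its eigenspace, the shape operator of $z$ at $x$ is multiplication by
\[
-\frac{\eta\cdot(\nn_1+i\nn_2)}{1-\eta\cdot(x-y)}.
\]
This number determines $\eta$, and it vanishes only for $\eta=0$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{examples}
$(1)$ A round sphere of dimension $n-2$, $n\ge3$, gives the coordinate of Example~\ref{ex:classical}, up to an affine change. It has one principal normal, of multiplicity $n-2$. We recover the Fueter--Sce theorem, together with the fact that no integer exponent works for odd $n$. A product of two spheres gives $z=|x'|+i|x''|$ on $\R^a\times\R^b$. For odd $a$ and $b$, this is a Fueter map of order $(a+b)/2$ (cf.\ \cite{QS}).

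$(2)$ Let $M$ be a real analytic hypersurface of $\R^{n-1}$, with signed distance function $r$. Its slice coordinate in $\R\times\R^{n-1}$ is $z=x_0+ir$. This is a Fueter map if and only if the nonzero principal curvatures of $M$ have even multiplicities. Such a hypersurface is proper Dupin on a dense open set, because a principal curvature of constant multiplicity at least two is constant along its curvature surfaces \cite{CR}. Pinkall \cite{Pinkall} constructed proper Dupin hypersurfaces with any number of principal curvatures and any prescribed multiplicities. Every choice of even multiplicities therefore gives a Fueter--Sce theorem.

$(3)$ Let $\mathbb K=\C$, $\HH$ or $\Oc$, and let $\ell=\dim_\R\mathbb K$. The traceless Hermitian $3\times3$ matrices over $\mathbb K$, with squared norm $\tr x^2$, form a Euclidean space of dimension $3\ell+2$. Where the eigenvalues $\lambda_1>\lambda_2>\lambda_3$ are distinct, set
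\[
z=\lambda_1+\omega\lambda_2+\omega^2\lambda_3,\qquad\omega=e^{2\pi i/3}.
\]
The fibres of $z$ are Cartan's isoparametric hypersurfaces of the spheres centered at $0$. They have three principal normals, each of multiplicity $\ell$ \cite{CR}. Up to a similarity, $z$ is their slice coordinate. So
\[
\Delta^3f_z,\qquad\Delta^6f_z,\qquad\Delta^{12}f_z
\]
are monogenic in dimension $8$, $14$ and $26$, respectively. For real symmetric matrices the multiplicities are equal to one, and no exponent works.

$(4)$ More generally, an isoparametric hypersurface of the unit sphere of $\R^n$ gives a Fueter map exactly when its multiplicities are even. The smallest order is then $n/2$. By the known restrictions on the multiplicities (see \cite{Abresch,CR}), only two even patterns occur besides those of (1) and (3). They consist of four or six principal curvatures of multiplicity two, and are realized by the principal adjoint orbits in $\mathfrak{so}(5)$ and $\mathfrak g_2$.

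$(5)$ Theorem~\ref{thm:main} also covers maps that are not slice coordinates. Let $F$ be a holomorphic curve in $\C^n$, with $n\ge4$ even. Let $z(x)$ be a simple root of $(x-F(z))\cdot(x-F(z))=0$ with $x\ne F(z)$. Then $\nabla z$ is a multiple of $x-F(z)$, and $S$ is a nonzero scalar. Hence $z$ is a Fueter map of order $n/2$. If $F$ is the stem function of a quaternionic or octonionic slice regular function $f$, the equation says that $f$ takes the value $x$ on the sphere determined by $z$ \cite[Section 7]{GP}. So, away from the image of the real axis, the real part of a local inverse of $f$ is annihilated by $\Delta^2$ over $\HH$ and by $\Delta^4$ over $\Oc$, wherever this root is simple.
\end{examples}

\begin{remark}
In example (2), taking $\psi(\zeta)=e^{\lambda\zeta}$ gives
\[
(\Delta+\lambda^2)^{d+1}e^{i\lambda r}=0\quad\text{in }\R^{n-1},\qquad\text{for every }\lambda\in\C.
\]
Thus $(\Delta+\lambda^2)^de^{i\lambda r}$ is an exact solution of the Helmholtz equation, equal to $e^{i\lambda r}$ times a polynomial in $\lambda$. A related connection, between the cyclides of Dupin in $\R^3$ and simple progressive waves, was found by Friedlander \cite{Friedlander}.
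\end{remark}

\section{Fueter maps in dimension four}\label{sec:four}

We return to the dimension of Fueter's original theorem. An \emph{orthogonal complex structure} on $U\subseteq\R^4$ is an integrable almost complex structure compatible with the Euclidean metric. We allow both orientations. The coordinate $x_0+i|\underline x|$ is holomorphic for the structure given by left multiplication by $\underline x/|\underline x|$, which is the link between slice regularity and twistor geometry \cite{GSS}.

\begin{theorem}\label{thm:four}
Let $n=4$. The following statements are equivalent:
\begin{itemize}
\item[$(1)$] $z$ is a Fueter map of some order.
\item[$(2)$] $z$ is a Fueter map of order two.
\item[$(3)$] $z$ is holomorphic for an orthogonal complex structure on $U$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Assume (1), so that $z$ is semiconformal. Let $X,X'$ be a local orthonormal frame of the fibres such that $(\nabla\alpha,\nabla\beta,X,X')$ is positively oriented. Set
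\[
\mu_\pm:=X\pm iX',\qquad\sigma_\pm:=H\mu_\pm\cdot\mu_\pm,\qquad\kappa:=\tfrac12H\mu_+\cdot\mu_-.
\]
Then $S\mu_\pm=\kappa\mu_\pm+\frac12\sigma_\pm\mu_\mp$, and
\[
\det(I+tS)=(1+t\kappa)^2-\tfrac14t^2\sigma_+\sigma_-.
\]
By Proposition~\ref{pro:necessary} this polynomial is a square, which forces $\sigma_+\sigma_-=0$. The analytic functions $|\sigma_\pm|^2$ do not depend on the frame, so one of them vanishes on all of $U$. Denote the corresponding $\mu_\pm$ by $\mu$.

The vectors $\nabla z$ and $\mu$ span a subbundle $\mathcal P$ of $U\times\C^4$ with $\mathcal P=\mathcal P^\perp$. It is the bundle of $(0,1)$--vectors of an orthogonal almost complex structure, and $dz$ vanishes on it. Using $H\nabla z=0$ and $\mu\cdot\mu=\mu\cdot\nabla z=0$, we get
\[
[\nabla z,\mu]\cdot\nabla z=0,\qquad[\nabla z,\mu]\cdot\mu=-H\mu\cdot\mu=0.
\]
Hence $\mathcal P$ is involutive, and (3) holds.

Assume (3). After an isometry, the structure is the standard one at a given point, for complex coordinates $u_1,u_2$ on $\R^4$. Near that point, its $(1,0)$--forms are spanned by $du_1-\zeta\,d\bar u_2$ and $du_2+\zeta\,d\bar u_1$, for a complex valued function $\zeta$. Set
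\[
w(\tau,x):=(\tau,\ u_1-\tau\bar u_2,\ u_2+\tau\bar u_1)\in\C^3.
\]
By the twistor correspondence \cite[Section 2]{SV}, the map $x\mapsto w(\zeta(x),x)$ is locally a biholomorphism onto a smooth complex surface $\{K=0\}$. This surface is a graph over $\R^4$, hence transverse to the lines $\tau\mapsto w(\tau,x)$. So $\zeta(x)$ is a simple zero of $K(w(\tau,x))$.

For holomorphic $\psi$, we can write $\psi(z(x))=\Psi(w(\zeta(x),x))$ locally, with $\Psi$ holomorphic on an open subset of $\C^3$. Let $K_0,K_1,K_2$ be the partial derivatives of $K$. The residue theorem, on a fixed small circle, gives
\[
\psi(z(x))=\frac1{2\pi i}\oint\frac{\Psi\,(K_0-\bar u_2K_1+\bar u_1K_2)}{K}\,d\tau,
\]
where $\Psi$, $K$ and the $K_a$ are evaluated at $w(\tau,x)$. For fixed $\tau$, every holomorphic function of $w(\tau,x)$ is harmonic in $x$. The product of a harmonic function and an affine function is biharmonic. Therefore $\Delta^2(\psi\circ z)=0$, which is (2).
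\end{proof}

The use of the quantities $\sigma_\pm$ goes back to the work of Wood \cite{Wood}, who proved that (3) holds for submersive harmonic morphisms; see also \cite{BW}. The contour integral is of the kind introduced by Penrose. Theorem~\ref{thm:four} shows that the converse of Wood's implication becomes true when harmonicity is replaced by the conclusion of Fueter's Theorem.

\end{document}
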